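\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,cite}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\px}{\partial_x}
\newcommand{\pz}{\partial_z}
\newcommand{\pt}{\partial_t}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\frac{\rd}{\rd t}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Strong Solutions for a Fluid-String Model]{Strong Solutions up to Contact for a Fluid-String Model with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
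\keywords{Fluid-structure interaction, Navier-Stokes equations, viscoelastic string, Rellich identity, shape derivative}
\subjclass[2020]{35Q30, 74F10, 35R35, 76D03}

\begin{abstract}
A two-dimensional viscous incompressible fluid, confined between a rigid bottom and a viscoelastic string without bending stiffness, is considered. The energy of this model bounds neither the maximal slope nor the curvature of the string. It is shown that, for initial data of arbitrary size, there is a unique strong solution which persists until the string touches the bottom. The solution is global and converges exponentially to rest whenever its energy is less than the energy required for contact. The proof rests on integral identities for the Stokes system below a graph, in which the dependence on the geometry is explicit. Whether contact can occur at higher energies is not decided.
\end{abstract}

\maketitle

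\section{Introduction}\label{S1}

Models in which a viscous fluid is bounded by a thin deformable wall are widely used, for instance to describe blood flow in arteries \cite{QTV}. In two space dimensions the wall is usually the graph of a function solving a beam or string equation, which is driven by the stress of the fluid. A solution may then break down for two different reasons: the wall may hit the opposite side of the channel, or it may lose its regularity while the channel is still open. For the existence of weak solutions we refer to \cite{CDEG,G08,MC,CGH}, and for strong solutions on short time intervals or with small data to \cite{BdV,Leq,GHL}.

For a wall with bending stiffness, both scenarios are by now excluded. Grandmont and Hillairet \cite{GH} proved that strong solutions are global when the beam is viscoelastic. For a purely elastic beam, Schwarzacher and Su \cite{SSu} showed that strong solutions exist up to contact, and Liu \cite{Liu} recently ruled out contact. These results rely on the bending energy, which keeps the wall bounded in $H^2$. The fluid domain then has a uniformly $C^{1,1/2}$ boundary, and elliptic regularity is available from the outset.

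The viscoelastic string, a standard wall model in hemodynamics \cite{QTV}, has no bending stiffness. Its energy only bounds the wall in $H^1$, which does not even provide a Lipschitz domain. Whether the bending stiffness can be dispensed with is raised as an open question in \cite[Section~2.1]{GH}. To the best of our knowledge, strong solutions for the string have so far been obtained only locally in time or for small data \cite{BdV,Leq}. The present work settles the regularity part of this question: a viscoelastic string cannot develop a singularity before it touches the bottom, whatever the size of the data. Contact itself is excluded here only below an explicit energy level.

We now describe the model. Let $L>0$ and $\T:=\R/L\mathbb Z$. The wall is the graph $\mathfrak G(h)$ of a positive function $h=h(t,x)$, and the fluid occupies
$$
\Omega(h):=\{(x,z)\in\T\times\R\,:\,0<z<h(x)\}\,.
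$$
After a scaling which normalizes the density and the viscosity of the fluid, its velocity $v=(v_1,v_2)$, its pressure $p$, and the height $h$ solve
\begin{subequations}\label{FS}
\begin{align}
\pt v+v\cdot\nabla v-\Delta v+\nabla p=0\,,\quad \dv v&=0 &&\text{in }\Omega(h(t))\,,\label{FS1}\\
v(t,\cdot,0)=0\,,\quad v(t,\cdot,h)&=(0,\pt h) &&\text{in }\T\,,\label{FS2}\\
\rho\,\pt^2h+\beta\px^4h-\t\px^2h-\gamma\px^2\pt h&=g &&\text{in }\T\,.\label{FS3}
\end{align}
\end{subequations}
Here $\rho$, $\tau$, and $\gamma$ are the density, tension, and viscosity of the wall, while $\beta\ge0$ is its bending stiffness. The string corresponds to $\beta=0$. The vertical force exerted by the fluid is
\begin{equation}\label{g}
g:=-\mathbf e_2\cdot\big(\nabla v+\nabla v^\top-p\,\mathrm{I}\big)(\cdot,h)\,\mathbf n\,,\qquad \mathbf n:=(-\px h,1)\,,
\end{equation}
with $(\nabla v)_{ij}=\partial_jv_i$. We write $\|\cdot\|_r$ for the norm of $L_r(\T)$ or $L_r(\Omega(h))$, according to where the function is defined. The energy and its dissipation are
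\begin{equation*}
E:=\frac12\Big(\|v\|_2^2+\rho\|\pt h\|_2^2+\tau\|\px h\|_2^2+\beta\|\px^2h\|_2^2\Big)\,,\qquad \cD:=\|\nabla v\|_2^2+\gamma\|\px\pt h\|_2^2\,.
\end{equation*}

When $\beta=0$, the curvature of the wall has to be recovered from the force $g$ through \eqref{FS3}, while elliptic estimates for $g$ depend on the curvature. It is therefore essential to know how they depend on it. For Lemma~\ref{L34} we borrow a device from the work of Lauren\c cot, Nik, and Walker \cite{LNW} on the electrostatic potential beneath an elastic plate. There, regularity below a graph is derived from an integration by parts identity of the type found in \cite{Gri}. The curvature enters through one explicit term, which is absorbed by interpolation, so that the constants are polynomial in the $H^2$-norm of the graph \cite[Section~3.2]{LNW}. The resulting trace of the vertical derivative then gives the shape derivative of the Dirichlet energy \cite[Section~5]{LNW}. We absorb the curvature term in the same way for the Stokes system, with the vorticity in place of the potential, and the shape derivative in Section~\ref{S4} resembles theirs.

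Polynomial bounds alone do not close the estimates, and three further observations are needed. First, the shape derivative of $\|\nabla v\|_2^2$ contains no pressure term apart from the work of $g$, and the remaining boundary term obeys a bound which does not depend on the maximal slope. Second, $\|g\|_2^2$ grows at most linearly with $\|\px^2h\|_2$, which is the growth that \eqref{FS3} can tolerate. Third, the polynomial bound is needed only for the convective term, where it appears inside a logarithm, as in the inequality of Br\'ezis and Gallou\"et \cite{BG}. The identities behind the first two observations are of Rellich type. Such identities are classical for the Stokes system \cite{FKV} and for conjugate harmonic functions \cite{HP}, and slope-independent versions for harmonic functions are given in \cite{AA}.

\section{Main Results}\label{S2}

Throughout, $L$, $\rho$, $\tau$, and $\gamma$ are fixed positive numbers, and the dependence of constants on them is not indicated. We supplement \eqref{FS} with initial values $(v,h,\pt h)(0)=(v_0,h_0,h_1)$ such that
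\begin{equation}\label{data}
\begin{gathered}
h_0\in H^2(\T)\,,\quad \min h_0>0\,,\quad h_1\in H^1(\T)\,,\quad v_0\in H^1(\Omega(h_0))\,,\\
\dv v_0=0\,,\quad v_0(\cdot,0)=0\,,\quad v_0(\cdot,h_0)=(0,h_1)\,.
\end{gathered}
\end{equation}
For a function $F$ on $\Omega(h)$ we put $\hat F(x,\eta):=F(x,\eta h(x))$ for $(x,\eta)\in\cR:=\T\times(0,1)$. A \emph{strong solution} on $[0,T]$ is a triple $(v,p,h)$ solving \eqref{FS} almost everywhere, with $\min_{[0,T]\times\T}h>0$ and
\begin{equation}\label{class}
\begin{gathered}
h\in H^2(0,T;L_2(\T))\cap H^1(0,T;H^2(\T))\,,\qquad \beta h\in L_2(0,T;H^4(\T))\,,\\
\hat v\in H^1(0,T;L_2(\cR))\cap L_2(0,T;H^2(\cR))\,,\qquad \hat p\in L_2(0,T;H^1(\cR))\,.
\end{gathered}
\end{equation}
Then $(\hat v,h,\pt h)$ is continuous in time with values in $H^1\times H^2\times H^1$, and \eqref{data} holds at each time. Since the fluid is incompressible, the mean value $\bar h$ of $h$ is constant in time. Testing \eqref{FS} with $(v,\pt h)$ gives
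\begin{equation}\label{energy}
E(t)+\int_0^t\cD(s)\,\rd s=E(0)\,,\qquad t\in[0,T]\,.
\end{equation}

\subsection{A Priori Estimate}

The central result states that a lower bound on the gap controls all norms of a strong solution, without any help from the bending stiffness.

\begin{theorem}\label{T1}
Given $\delta>0$ and $K>0$, there are $\beta_0\in(0,1]$ and $C_0>0$ with the following property. Let $\beta\in[0,\beta_0]$ and $T>0$, and let $(v,p,h)$ be a strong solution on $[0,T]$ such that $h\ge\delta$ and
$$
\|v_0\|_{H^1}+\|h_0\|_{H^2}+\|h_1\|_{H^1}+\sqrt\beta\,\|\px^3h_0\|_2\le K\,,
$$
the last term being omitted if $\beta=0$. Then
\begin{multline*}
\sup_{[0,T]}\Big(\|v\|_{H^1}^2+\|h\|_{H^2}^2+\|\pt h\|_{H^1}^2\Big)\\
+\int_0^T\Big(\|\pt v\|_2^2+\|v\|_{H^2}^2+\|p\|_{H^1}^2+\|\pt^2h\|_2^2+\|\pt h\|_{H^2}^2\Big)\,\rd t\le C_0\,.
\end{multline*}
\end{theorem}

Note that $C_0$ does not depend on $T$. The proof of Theorem~\ref{T1} is given in Section~\ref{S5}. It uses the elliptic estimates of Section~\ref{S3} and the shape derivative computed in Section~\ref{S4}.

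\subsection{Existence up to Contact}

We next turn to the initial value problem for the string.

\begin{theorem}\label{T2}
Let $\beta=0$ and assume \eqref{data}. There is a unique maximal strong solution $(v,p,h)$ to \eqref{FS}, defined on $[0,T_m)$ with $T_m\in(0,\infty]$.

\noindent{\bf (a)} If $T_m<\infty$, then $\displaystyle\lim_{t\to T_m}\min_\T h(t)=0$.

\noindent{\bf (b)} If $\inf_{[0,T_m)\times\T}h>0$, then $T_m=\infty$ and there are $C,c>0$ such that
$$
\|v(t)\|_{H^1}+\|h(t)-\bar h\|_{H^2}+\|\pt h(t)\|_{H^1}\le Ce^{-ct}\,,\qquad t\ge0\,.
$$
\end{theorem}

Among the profiles with mean value $\bar h$ which touch the bottom, the parabola $6\bar h\,x(L-x)/L^2$ has the least elastic energy, namely $6\tau\bar h^2/L$. Below this level the solution is global.

\begin{corollary}\label{C3}
Let $\beta=0$, assume \eqref{data}, and suppose that $E(0)<6\tau\bar h^2/L$. Then $T_m=\infty$ and the solution converges exponentially to rest as stated in Theorem~\ref{T2}~{\bf (b)}.
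\end{corollary}

The assumption only involves the $L_2$-norms of $v_0$, $h_1$, and $\px h_0$. The maximal slope, the curvature, and the vorticity of the data may be arbitrarily large, and any prescribed energy is admissible if the channel is deep enough. We do not know whether alternative~{\bf (a)} ever occurs. Theorem~\ref{T2} and Corollary~\ref{C3} are proved in Section~\ref{S6}.

\section{Estimates for the Stokes System Below a Graph}\label{S3}

In this section time plays no role. We fix $\delta,\kappa>0$ and $h\in H^2(\T)$ with
\begin{equation}\label{geom}
h\ge\delta\,,\qquad \|h\|_{H^1}\le\kappa\,,
\end{equation}
and write $\Omega:=\Omega(h)$. Constants $C$ depend only on $\delta$ and $\kappa$. The dependence on the curvature is tracked by
$$
X:=\big(1+\|\px^2h\|_2^2\big)^{1/2}\,.
$$
Since $\px h$ vanishes somewhere, we have $\|\px h\|_\infty^2\le2\|\px h\|_2\|\px^2h\|_2$, so that
\begin{equation}\label{slope}
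\|h\|_\infty\le C\,,\qquad 1+\|\px h\|_\infty^2\le CX\,.
\end{equation}
Let $f\in L_2(\Omega)$ and $w\in H^1(\T)$, and let $(v,p)\in H^2(\Omega)\times H^1(\Omega)$ solve
\begin{equation}\label{stokes}
-\Delta v+\nabla p=f\,,\quad\dv v=0\ \text{ in }\Omega\,,\qquad v(\cdot,0)=0\,,\quad v(\cdot,h)=(0,w)\,.
\end{equation}
We define $g$ by \eqref{g} and set
$$
\omega:=\px v_2-\pz v_1\,,\qquad b:=\big(1+|\px h|^2\big)\pz v_1(\cdot,h)\,,\qquad N^2:=\|\nabla v\|_2^2+\|\px w\|_2^2\,.
$$
The function $w$ has mean value zero and $v$ vanishes on the bottom, whence $\|w\|_\infty+\|v\|_2\le CN$. In terms of the vorticity $\omega$, the first equation in \eqref{stokes} reads
\begin{equation}\label{CR}
\px p+\pz\omega=f_1\,,\qquad \pz p-\px\omega=f_2\,.
\end{equation}

\subsection{Traces}

We first record what the boundary condition implies on the graph.

\begin{lemma}\label{L31}
On $\mathfrak G(h)$ there hold $\pz v\cdot\mathbf n=0$ and
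\begin{gather}
\omega=\px w-b\,,\qquad g=p-\mathbf e_2\cdot(\nabla v)\mathbf n=p+\omega\,\px h\,,\label{rel1}\\
2\big((\nabla v)\mathbf n\big)\cdot\pz v-|\nabla v|^2=b^2-|\px w|^2\,.\label{rel2}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $v(\cdot,h)=(0,w)$ gives $\px v=(0,\px w)-\px h\,\pz v$. The first component and $\dv v=0$ imply $\pz v_2=\px h\,\pz v_1$; that is, $\pz v\cdot\mathbf n=0$. The second component then becomes $\px v_2=\px w-|\px h|^2\pz v_1$. These two relations and $g=p-2\pz v_2+\px h(\px v_2+\pz v_1)$ give \eqref{rel1}. Moreover, $(1+|\px h|^2)|\pz v|^2=b^2$, so that
$$
\big((\nabla v)\mathbf n\big)\cdot\pz v=b^2-\px h\,\px w\,\pz v_2\,,\qquad |\nabla v|^2=b^2-2\px h\,\px w\,\pz v_2+|\px w|^2\,,
$$
and \eqref{rel2} follows.
\end{proof}

Let $\Sigma:=\T\times(0,\delta)\subset\Omega$ and let $P$ be $p$ minus its mean value over $\Sigma$. Ne\v cas' inequality $\|P\|_{L_2(\Sigma)}\le C\|\nabla P\|_{H^{-1}(\Sigma)}$ on this flat strip \cite[Chapter~IV]{BF} and \eqref{stokes} yield
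\begin{equation}\label{necas}
\|P\|_{L_2(\Sigma)}\le C\big(N+\|f\|_2\big)\,.
\end{equation}
We also put $\theta(z):=\min\{z/\delta,1\}$. This function vanishes on the bottom, equals one on $\mathfrak G(h)$, and its derivative is supported in $\overline\Sigma$. The next bound does not involve $X$.

\begin{lemma}\label{L32}
$\|b\|_2^2+\|\omega(\cdot,h)\|_2^2+\|\omega(\cdot,0)\|_2^2\le CN\big(N+\|f\|_2\big)$.
\end{lemma}

\begin{proof}
The vector field
$$
\Phi:=\Big(P\pz v_1-\omega\pz v_2\,,\ P\pz v_2+\omega\pz v_1+\frac{\omega^2}2\Big)
$$
belongs to $W_1^1(\Omega)$ and satisfies $\dv\Phi=f\cdot\pz v$ by \eqref{CR} and $\dv v=0$. On $\mathfrak G(h)$ the pressure drops out of $\Phi\cdot\mathbf n$ by Lemma~\ref{L31}, and
$$
\Phi\cdot\mathbf n=\omega b+\frac{\omega^2}2=\frac12\big(|\px w|^2-b^2\big)\,.
$$
Applying Gau\ss' Theorem to $\theta\Phi$, we obtain
$$
\frac12\int_\T\big(|\px w|^2-b^2\big)\,\rd x=\int_\Omega\theta f\cdot\pz v\,\rd(x,z)+\frac1\delta\int_\Sigma\Phi_2\,\rd(x,z)\,.
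$$
Together with \eqref{necas}, this gives the bound on $b$, and thus on $\omega(\cdot,h)$ by \eqref{rel1}. On the bottom we have $\pz v_2=0$ and $\omega=-\pz v_1$, hence $\Phi_2=-\omega^2/2$. Gau\ss' Theorem for $\Phi$ therefore reads
$$
\frac12\int_\T\big(|\px w|^2-b^2+\omega(\cdot,0)^2\big)\,\rd x=\int_\Omega f\cdot\pz v\,\rd(x,z)\,,
$$
which gives the remaining bound.
\end{proof}

We next estimate the force. It is important that only the first power of $X$ appears.

\begin{lemma}\label{L33}
If $\bar g$ denotes the mean value of $g$, then $\|g-\bar g\|_2^2\le CX\big(N^2+\|f\|_2^2\big)$.
\end{lemma}

\begin{proof}
The function $G:=(P+\omega\px h)(\cdot,h)$ differs from $g$ by a constant, so that $\|g-\bar g\|_2\le\|G\|_2$. By \eqref{CR}, the vector field $\Psi:=(-2P\omega,P^2-\omega^2)$ satisfies
$$
\dv\Psi=2(Pf_2-\omega f_1)\ \text{ in }\Omega\,,\qquad \Psi\cdot\mathbf n=G^2-\big(1+|\px h|^2\big)\omega^2\ \text{ on }\mathfrak G(h)\,.
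$$
We apply Gau\ss' Theorem to $\theta\Psi$ and use \eqref{slope}, \eqref{necas}, and Lemma~\ref{L32} to get
\begin{equation}\label{G1}
\|G\|_2^2\le CX\big(N^2+\|f\|_2^2\big)+2\|P\|_2\|f\|_2\,.
\end{equation}
To bound $P$ in the whole of $\Omega$, we apply Gau\ss' Theorem to $z\Psi$ and find
$$
\int_\Omega(P^2-\omega^2)\,\rd(x,z)=\int_\T h\,(\Psi\cdot\mathbf n)(\cdot,h)\,\rd x-2\int_\Omega z(Pf_2-\omega f_1)\,\rd(x,z)\,.
$$
Since $\Psi\cdot\mathbf n\le G^2$, Young's inequality gives $\|P\|_2^2\le C(\|G\|_2^2+N^2+\|f\|_2^2)$. Inserting this in \eqref{G1} and using Young's inequality once more completes the proof.
\end{proof}

\subsection{Regularity of the Vorticity}

The following lemma is the counterpart of the estimates in \cite[Section~3.2]{LNW}. As there, $\px^2h$ occurs in a single term of an integral identity, and this term is subquadratic in the norm to be estimated.

\begin{lemma}\label{L34}
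The function $y(\eta):=\|\hat\omega(\cdot,\eta)\|_{L_2(\T)}$ satisfies $\|y\|_{L_5(0,1)}\le CX^3\big(N+\|f\|_2\big)$.
\end{lemma}

\begin{proof}
Set $\sigma(\eta):=\eta(1-\eta)$ and
$$
W^2:=\int_\cR\big(\sigma|\nabla\hat\omega|^2+\hat\omega^2\big)\,\rd(x,\eta)\,,
$$
which is finite since $\omega\in H^1(\Omega)$. For $\eta\in(0,1)$ and $\eta'\in(1/4,3/4)$, the Cauchy-Schwarz inequality gives $y(\eta)\le y(\eta')+W\big|\int_{\eta'}^\eta\sigma^{-1}\,\rd s\big|^{1/2}$. Averaging over $\eta'$, we deduce that
\begin{equation}\label{ylog}
y(\eta)\le CW\big(1+|\log\sigma(\eta)|\big)^{1/2}\,,\qquad\eta\in(0,1)\,.
\end{equation}
It thus suffices to show that $W\le CX^3(N+\|f\|_2)$.

\noindent{\bf Step~1.} Let $m(x,z):=z(h(x)-z)$, so that $m\omega\in H_0^1(\Omega)$ and $\Delta m=z\px^2h-2$. We multiply the equations in \eqref{CR} by $\pz(m\omega)$ and $-\px(m\omega)$, respectively, add them, and integrate. The pressure terms cancel. Integrating $\omega\nabla m\cdot\nabla\omega=\nabla m\cdot\nabla(\omega^2)/2$ by parts, we arrive at
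\begin{align*}
\int_\Omega\big(m|\nabla\omega|^2+\omega^2\big)\,\rd(x,z)&=\frac12\int_\Omega z\,\px^2h\,\omega^2\,\rd(x,z)\\
&\quad+\frac12\int_\T h\Big[\big(1+|\px h|^2\big)\omega(\cdot,h)^2+\omega(\cdot,0)^2\Big]\,\rd x\\
&\quad+\int_\Omega\big(f_1\pz(m\omega)-f_2\px(m\omega)\big)\,\rd(x,z)\,.
\end{align*}
By \eqref{slope} and Lemma~\ref{L32}, the last two integrals are bounded by one half of the left-hand side plus $CX(N^2+\|f\|_2^2)$. Furthermore, $\hat m\ge\delta^2\sigma$ and $|\nabla\hat\omega|^2\le CX|\widehat{\nabla\omega}|^2$. Consequently,
\begin{equation}\label{W1}
W^2\le CX\int_\cR|\px^2h|\,\hat\omega^2\,\rd(x,\eta)+CX^2\big(N^2+\|f\|_2^2\big)\,.
\end{equation}

\noindent{\bf Step~2.} We use the Gagliardo-Nirenberg inequality $\|F\|_{L_4(\T)}^2\le C\|F\|_{L_2(\T)}^{3/2}\|F\|_{H^1(\T)}^{1/2}$ for each $\eta$ and then H\"older's inequality to obtain
$$
\int_\cR|\px^2h|\,\hat\omega^2\,\rd(x,\eta)\le CX\int_0^1y^{3/2}\|\hat\omega(\cdot,\eta)\|_{H^1(\T)}^{1/2}\,\rd\eta\le CXW^{1/2}\Big(\int_0^1\sigma^{-1/3}y^2\,\rd\eta\Big)^{3/4}.
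$$
By \eqref{ylog}, the last integral is at most $\|y\|_{L_2(0,1)}\|\sigma^{-1/3}y\|_{L_2(0,1)}\le CNW$. Hence \eqref{W1} becomes
$$
W^2\le CX^2N^{3/4}W^{5/4}+CX^2\big(N^2+\|f\|_2^2\big)\,,
$$
and Young's inequality yields $W^2\le CX^{16/3}(N^2+\|f\|_2^2)$.
\end{proof}

\subsection{A Logarithmic Bound for the Velocity}

We now derive an inequality of Br\'ezis-Gallou\"et type whose leading constant is independent of $X$.

\begin{proposition}\label{P35}
For each $r\in(0,1/2]$,
$$
\|v\|_\infty^2\le CN^2\log(1/r)+Cr^{1/2}X^8\big(N^2+\|f\|_2^2\big)\,.
$$
\end{proposition}

\begin{proof}
We regard all functions as periodic in $x\in\R$. As in \cite{CDEG}, we extend $v$ by $(0,w(x))$ above the graph, and we extend it by zero below the bottom. The extension $\tilde v\in H^1_{loc}(\R^2)$ is divergence-free, and its curl equals $\px w$ above the graph. Let $\xi=(x,z)\in\Omega$ and let $B$ be the unit disc centered at $\xi$. The Cauchy-Pompeiu formula, applied to $\tilde v_1-i\tilde v_2$ multiplied by a cut-off function, gives
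$$
|v(\xi)|\le C\int_B\Big(|\tilde v(\xi')|+\frac{|\px w(x')|}{|\xi-\xi'|}\Big)\,\rd\xi'+C\int_{B\cap\Omega}\frac{|\omega(\xi')|}{|\xi-\xi'|}\,\rd\xi'\,,
$$
where $\xi'=(x',z')$. The $L_2$-norm of $|\xi-\xi'|^{-1}$ with respect to $x'$ is $C|z-z'|^{-1/2}$, so the first integral is bounded by $CN$. In the second one, the region $|\xi-\xi'|>r$ contributes at most $CN(\log(1/r))^{1/2}$ by the Cauchy-Schwarz inequality.

In the remaining region, $|\xi-\xi'|^{-1}\le r^{1/4}|\xi-\xi'|^{-5/4}$. Writing $z=\eta h(x)$ and $z'=\eta'h(x')$, we infer from \eqref{geom} and \eqref{slope} that $|(x,\eta)-(x',\eta')|\le CX^{1/2}|\xi-\xi'|$. By the Cauchy-Schwarz inequality in $x'$ and H\"older's inequality in $\eta'$, this region thus contributes at most
$$
Cr^{1/4}X^{5/8}\int_0^1\frac{y(\eta')}{|\eta-\eta'|^{3/4}}\,\rd\eta'\le Cr^{1/4}X^{5/8}\|y\|_{L_5(0,1)}\,.
$$
The claim now follows from Lemma~\ref{L34}.
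\end{proof}

Once $X$ is under control, we may use the following results from \cite[Section~3]{GH}. If $\|h\|_{H^2}+\|1/h\|_\infty\le R$, then
\begin{equation}\label{GHell}
\|v\|_{H^2}+\|\nabla p\|_2\le C(R)\big(\|f\|_2+\|w\|_{H^{3/2}}\big)\,,
\end{equation}
and $F\mapsto\hat F$ is an isomorphism from $H^j(\Omega)$ onto $H^j(\cR)$ for $j\le2$, with bounds depending only on $R$.

\section{Shape Derivative of the Dissipation}\label{S4}

Let $(v,p,h)$ be a strong solution on $[0,T]$. At almost every time, $(v,p)$ solves \eqref{stokes} with
\begin{equation}\label{fw}
f:=-\pt v-v\cdot\nabla v\,,\qquad w:=\pt h\,,
\end{equation}
and we keep the notation of Section~\ref{S3}. We wish to test the equations with $(\pt v,\pt^2h)$, although $\pt v$ does not match $(0,\pt^2h)$ on the moving wall. The mismatch is $-\pt h\,\pz v$, which is tangential by Lemma~\ref{L31} and thus does not see the pressure.

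\begin{proposition}\label{P41}
The function
$$
\cQ:=\frac12\cD+\int_\T\big(\tau\px h-\beta\px^3h\big)\,\px\pt h\,\rd x
$$
is absolutely continuous on $[0,T]$. With $\cA:=\|\pt v\|_2^2+\rho\|\pt^2h\|_2^2$, it satisfies
\begin{equation}\label{second}
\begin{split}
\frac{\rd\cQ}{\rd t}+\cA&=\tau\|\px\pt h\|_2^2+\beta\|\px^2\pt h\|_2^2-\int_{\Omega(h)}(v\cdot\nabla v)\cdot\pt v\,\rd(x,z)\\
&\quad-\frac12\int_\T\pt h\,\big(b^2-|\px\pt h|^2\big)\,\rd x\,.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\hat u$ be a mollification of $\hat v$ in time, and set $u(t,x,z):=\hat u(t,x,z/h(t,x))$. Then $\pt u(t)$ belongs to $H^1(\Omega(h(t)))$, vanishes on the bottom, and equals $\pt\hat u(\cdot,1)-\pt h\,\pz u$ on the graph. Reynolds' transport theorem and an integration by parts give
\begin{align*}
\frac12\ddt\|\nabla u\|_2^2&=-\int_{\Omega(h)}\Delta u\cdot\pt u\,\rd(x,z)+\int_\T\big((\nabla u)\mathbf n\big)\cdot\pt\hat u(\cdot,1)\,\rd x\\
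&\quad-\frac12\int_\T\pt h\,\Big[2\big((\nabla u)\mathbf n\big)\cdot\pz u-|\nabla u|^2\Big]\,\rd x\,,
\end{align*}
with $\nabla u$ evaluated on the graph in the last two integrals. By \eqref{class}, $\pt h$ is bounded, and $\nabla^2u$, $\pt u$, the trace of $\nabla u$, and $\pt\hat u(\cdot,1)$ all converge in $L_2$ as the mollification is removed. The limit of the last one is $(0,\pt^2h)$. Hence $\|\nabla v\|_2^2$ is absolutely continuous, and the identity holds for $v$.

Next, for a smooth function $q=q(x,z)$ we have $\int_{\Omega(h)}v\cdot\nabla q\,\rd(x,z)=\int_\T\pt h\,q(\cdot,h)\,\rd x$. When this is differentiated in time, the term $\int_\T|\pt h|^2\pz q(\cdot,h)\,\rd x$ appears on both sides, and we are left with
$$
\int_{\Omega(h)}\pt v\cdot\nabla q\,\rd(x,z)=\int_\T\pt^2h\,q(\cdot,h)\,\rd x\,.
$$
For almost every $t$, this holds for all $q$ in a countable dense subset of $H^1(\Omega(h(t)))$, and thus for $q=p(t)$. Combining the two identities with \eqref{rel1} and \eqref{rel2}, we obtain
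$$
\int_{\Omega(h)}f\cdot\pt v\,\rd(x,z)=\frac12\ddt\|\nabla v\|_2^2+\int_\T g\,\pt^2h\,\rd x+\frac12\int_\T\pt h\,\big(b^2-|\px\pt h|^2\big)\,\rd x\,.
$$
Finally, by \eqref{FS3} and another mollification in time,
$$
\int_\T g\,\pt^2h\,\rd x=\rho\|\pt^2h\|_2^2+\ddt\Big(\cQ-\frac12\|\nabla v\|_2^2\Big)-\tau\|\px\pt h\|_2^2-\beta\|\px^2\pt h\|_2^2\,,
$$
and \eqref{second} follows from \eqref{fw}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}

Let $\beta\in[0,1]$. Constants $C$ and $C_i$ now depend only on $\delta$ and $K$. By \eqref{energy} and the conservation of $\bar h$, we have
\begin{equation}\label{basic}
\sup_{[0,T]}\|h\|_{H^1}\le\kappa\,,\qquad\int_0^T\cD\,\rd t\le C
\end{equation}
for some $\kappa=\kappa(K)$. The results of Section~\ref{S3} thus apply at almost every time, with \eqref{fw} and $N^2\le C\cD$. We set
$$
\cB:=\cD(1+\cD)\log(2+X+\cD)\,.
$$

\noindent{\bf Step~1: The convective term.} By Proposition~\ref{P35}, there is $C_1\ge1$ such that
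$$
\|v\cdot\nabla v\|_2^2\le C\cD^2\log(1/r)+C_1r^{1/2}X^8\cD\big(\cD+\|f\|_2^2\big)\,.
$$
The choice $r^{-1/2}:=20C_1X^8(1+\cD)$ gives $\|v\cdot\nabla v\|_2^2\le C\cB+\|f\|_2^2/20$. Since $\|f\|_2^2\le2\cA+2\|v\cdot\nabla v\|_2^2$, we conclude that
\begin{equation}\label{conv}
\|v\cdot\nabla v\|_2^2\le\frac19\cA+C\cB\,,\qquad\|f\|_2^2\le3\cA+C\cB\,.
\end{equation}

\noindent{\bf Step~2: The dissipation.} By \eqref{conv}, the integral over $\Omega(h)$ in \eqref{second} is bounded by $5\cA/9+C\cB$. By Lemma~\ref{L32}, \eqref{conv}, and $\|\pt h\|_\infty\le C\cD^{1/2}$, the last term in \eqref{second} is bounded by
$$
C\cD\big(\cD^{1/2}+\|f\|_2\big)\le\frac19\cA+C\cB\,.
$$
Therefore,
\begin{equation}\label{Qineq}
\frac{\rd\cQ}{\rd t}+\frac13\cA\le\beta\|\px^2\pt h\|_2^2+C\cB\,.
\end{equation}

\noindent{\bf Step~3: The curvature.} Integrating \eqref{FS3} over $\T$ shows that $\bar g=0$. Hence Lemma~\ref{L33} and \eqref{conv} give
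$$
\|g-\rho\,\pt^2h\|_2^2\le CX(\cA+\cB)\,.
$$
We multiply \eqref{FS3} by $-\px^2h$, as in \cite{GH}, and also by $-\px^2\pt h$. With $\mathcal P:=\beta\|\px^3h\|_2^2+\tau\|\px^2h\|_2^2$, Young's inequality yields
\begin{align}
\gamma\ddt\|\px^2h\|_2^2+\tau\|\px^2h\|_2^2&\le CX(\cA+\cB)\,,\label{curv1}\\
\frac{\rd\mathcal P}{\rd t}+\gamma\|\px^2\pt h\|_2^2&\le C_2X(\cA+\cB)\,.\label{curv2}
\end{align}
Since $X^2=1+\|\px^2h\|_2^2$, the factor $X$ cancels in \eqref{curv1}, and
\begin{equation}\label{Xineq}
\frac{\rd X}{\rd t}\le C_3(\cA+\cB)\,.
\end{equation}

\noindent{\bf Step~4: Gronwall's lemma.} By Young's inequality,
\begin{equation}\label{Qlow}
\cQ\ge\frac14\cD-\frac{2\tau^2}\gamma\|\px h\|_2^2-\frac{2\beta^2}\gamma\|\px^3h\|_2^2\,.
\end{equation}
Consequently, with $\varepsilon:=1/(12C_3)$,
$$
\cZ:=3+\frac{2\tau^2\kappa^2}\gamma+\cQ+\varepsilon X+\frac{2\beta}\gamma\mathcal P\ \ge\ 3+\frac14\cD+\varepsilon X\,.
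$$
In particular, $\cB\le C\cD\,\cZ\log\cZ$. Also $\cZ(0)\le C$. Let $[0,T_*]\subset[0,T]$ be an interval on which
\begin{equation}\label{boot}
\frac{2C_2}\gamma\beta X\le\frac1{12}\,.
\end{equation}
On this interval, \eqref{Qineq}, \eqref{curv2}, and \eqref{Xineq} add up to
\begin{equation}\label{Zineq}
\frac{\rd\cZ}{\rd t}+\frac16\cA\le C\cB\le C\cD\,\cZ\log\cZ\,.
\end{equation}
Gronwall's lemma for $\log\cZ$ and \eqref{basic} give $\cZ\le C_4$ on $[0,T_*]$, where $C_4\ge\cZ(0)$ depends neither on $T_*$ nor on $\beta$. We now choose $\beta_0\in(0,1]$ such that $2C_2\beta_0C_4/(\gamma\varepsilon)<1/12$. For $\beta\le\beta_0$, the inequality \eqref{boot} is then strict at $t=0$ and remains strict as long as it holds. By continuity of $X$, it holds on $[0,T]$.

Thus $\cD$ and $X$ are bounded on $[0,T]$, and $\cB\le C\cD$ is integrable by \eqref{basic}. Integrating \eqref{Zineq} and \eqref{curv2} and using \eqref{conv}, we obtain
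$$
\int_0^T\big(\cA+\|\px^2\pt h\|_2^2+\|f\|_2^2\big)\,\rd t\le C\,.
$$
The bounds on $\|v\|_{H^2}$ and $\|\nabla p\|_2$ now follow from \eqref{GHell}. Finally, $\bar g=0$ and \eqref{rel1} give $\int_\T p(\cdot,h)\,\rd x=-\int_\T\omega(\cdot,h)\px h\,\rd x$, so that Poincar\'e's inequality provides the bound on $\|p\|_{H^1}$. This completes the proof of Theorem~\ref{T1}.

\section{Proofs of Theorem~\ref{T2} and Corollary~\ref{C3}}\label{S6}

\subsection{Local Existence and Uniqueness}

We construct solutions by letting the bending stiffness tend to zero. To this end we use \cite[Theorem~1]{GH}, see also \cite{GHL} for the underlying local theory: \emph{if $\beta>0$ and the initial values satisfy \eqref{data} and $h_0\in H^3(\T)$, then \eqref{FS} has a strong solution on $[0,T]$ for every $T>0$.}

\begin{lemma}\label{L61}
Let $\beta=0$ and assume \eqref{data}. There is a strong solution on $[0,T_0]$, where $T_0>0$ depends only on $\bar h$, an upper bound for $E(0)$, and a positive lower bound for $\min h_0$.
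\end{lemma}

\begin{proof}
Let $\min h_0\ge2\delta>0$. For $\beta\in(0,1)$, let $k^\beta$ be a mollification of $h_0$ at scale $\sqrt\beta$ and set $h_0^\beta:=k^\beta+\|k^\beta-h_0\|_\infty\ge h_0$. Then $h_0^\beta\to h_0$ in $H^2(\T)$ and $\sqrt\beta\|\px^3h_0^\beta\|_2$ is bounded. We extend $v_0$ to $\Omega(h_0^\beta)$ by $(0,h_1)$. Together with $h_1$, these data satisfy \eqref{data}, and their energy converges to $E(0)$ as $\beta\to0$. Let $(v^\beta,p^\beta,h^\beta)$ be the corresponding global strong solution with bending stiffness $\beta$. By \eqref{energy}, for small $\beta$,
$$
\|h^\beta(t)-h_0^\beta\|_\infty^2\le C\|h^\beta(t)-h_0^\beta\|_2\|h^\beta(t)-h_0^\beta\|_{H^1}\le Ct\,,
$$
where $C$ depends only on $\bar h$ and the bound for $E(0)$. Hence $h^\beta\ge\delta$ on $[0,T_0]$ with $T_0:=\delta^2/C$.

By Theorem~\ref{T1}, $(\hat v^\beta,\hat p^\beta,h^\beta)$ is bounded, as $\beta\to0$, in the spaces \eqref{class} with $\beta=0$. Along a subsequence it converges weakly in these spaces to some $(\hat v,\hat p,h)$. By the Arzel\`a-Ascoli and Aubin-Lions theorems, $(h^\beta,\px h^\beta,\pt h^\beta)$ converges uniformly and $\hat v^\beta$ converges in $C([0,T_0];L_2(\cR))$. Written on $\cR$ in weak form, \eqref{FS1} is linear in $(\pt\hat v^\beta,\nabla\hat v^\beta,\hat p^\beta)$, with coefficients formed from these strongly convergent quantities. We may thus pass to the limit in \eqref{FS1} and \eqref{FS2}. The forces converge weakly in $L_2((0,T_0)\times\T)$ by continuity of the trace, and $\beta\px^4h^\beta\to0$ in the sense of distributions. Hence the limit also satisfies \eqref{FS3} with $\beta=0$, and it takes the prescribed initial values.
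\end{proof}

\begin{lemma}\label{L62}
Let $\beta=0$. Two strong solutions on $[0,T]$ with the same initial values coincide.
\end{lemma}

The proof of Lemma~\ref{L62} is independent of the rest of the analysis and is postponed to Appendix~\ref{A1}.

\subsection{Proof of Theorem~\ref{T2}}

Since \eqref{data} holds at each time along a strong solution, Lemmas~\ref{L61} and~\ref{L62} provide a unique maximal strong solution. Suppose that $T_m<\infty$ and that $\min h(t_j)$ is bounded away from zero along a sequence $t_j\to T_m$. As $\bar h$ is constant and $E$ does not increase, Lemma~\ref{L61} continues the solution from each $t_j$ for a time independent of $j$. This contradicts the maximality of $T_m$ and proves~{\bf (a)}.

If $\inf h>0$, then $T_m=\infty$ by~{\bf (a)}, and Theorem~\ref{T1} gives $X\le C$ and $\cB\le C\cD$ on $[0,\infty)$. We then infer from \eqref{Qineq} and \eqref{curv1} that, for $\varepsilon>0$ small enough,
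$$
\ddt\big(\cQ+\varepsilon\gamma\|\px^2h\|_2^2\big)+\varepsilon\tau\|\px^2h\|_2^2\le C\cD\,.
$$
By \eqref{energy}, the functional $\mathcal L:=ME+\cQ+\varepsilon\gamma\|\px^2h\|_2^2$ thus satisfies $\rd\mathcal L/\rd t\le-\cD-\varepsilon\tau\|\px^2h\|_2^2$ for $M$ large enough. If also $M\ge4\tau/\gamma$, then $\mathcal L$ is equivalent to $\cD+\|\px^2h\|_2^2$ by \eqref{Qlow} and Poincar\'e's inequality. Hence $\mathcal L$ decays exponentially, which proves~{\bf (b)}.

\subsection{Proof of Corollary~\ref{C3}}

For $t\in[0,T_m)$ and $x\in\T$, we deduce from \eqref{energy} that
$$
\bar h-h(t,x)=\int_0^L\Big(\frac12-\frac sL\Big)\px h(t,x+s)\,\rd s\le\sqrt{\frac L{12}}\,\|\px h(t)\|_2\le\sqrt{\frac{LE(0)}{6\tau}}<\bar h\,.
$$
Therefore $\inf h>0$, and Theorem~\ref{T2}~{\bf (b)} applies.

\appendix

\section{Proof of Lemma~\ref{L62}}\label{A1}

As in \cite{GPP,SSr}, we move one solution to the domain of the other by a Piola transformation. Since the energy controls only one derivative of the difference of the heights, the change of variables has to be smoothing.

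Let $(v,p,h)$ and $(u,\pi,k)$ be the two solutions, with $h,k\ge\delta>0$, and set $\varphi:=k-h$. By continuity in time, it suffices to show that they agree on a short interval. Constants may depend on both solutions, and
$$
n:=1+\|u\|_{H^2}+\|\pt u\|_2+\|\pi\|_{H^1}\in L_2(0,T)\,.
$$

\noindent{\bf Step~1: The transformation.} Let $\varrho$ be a standard mollifier on $\R$ and let $\vartheta\in C_c^\infty([0,\delta))$ with $\vartheta(0)=1$. For $\psi\in H^1(\T)$ and $d\ge0$, put
$$
(J\psi)(x,d):=\vartheta(d)\int_\R\varrho(s)\psi(x-ds)\,\rd s\,.
$$
We identify $(x,d)\in\T\times(0,\delta)$ with the point $(x,h(x)-d)$ of $\Omega(h)$ and introduce
$$
[F]_a:=\sup_{d\in(0,\delta)}\|F(\cdot,d)\|_{L_2(\T)}\,,\qquad[F]_b^2:=\int_0^\delta\|F(\cdot,d)\|_{L_\infty(\T)}^2\,\rd d\,.
$$
Then $[F]_b\le C\|F\|_{H^1(\Omega(h))}$, and $\|FG\|_2\le[F]_a[G]_b$ if $F$ is supported in this layer. Standard estimates for convolutions give
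\begin{equation}\label{J}
[J\psi]_a+[d\nabla J\psi]_a\le C\|\psi\|_2\,,\qquad[\nabla J\psi]_a+[d\nabla^2J\psi]_a+\|d\nabla J\psi\|_\infty\le C\|\psi\|_{H^1}\,,
\end{equation}
as well as $\|\nabla J\psi\|_\infty\le C\|\psi\|_{C^1}$ for $\psi\in C^1(\T)$.

Set $\zeta(t,x,z):=(J\varphi(t))(x,h(t,x)-z)$. Since $\varphi(0)=0$, we have $|\nabla\zeta|\le1/2$ on a short time interval. There, $\Theta(x,z):=(x,z+\zeta)$ is a bi-Lipschitz map from $\Omega(h)$ onto $\Omega(k)$. We write $F^\sharp:=F\circ\Theta$ and define
$$
s:=u_1^\sharp\,(\pz\zeta,-\px\zeta)\,,\qquad V:=u^\sharp+s-v\,.
$$
The field $u^\sharp+s$ is the Piola transform of $u$. Hence $\dv V=0$, $V(\cdot,0)=0$, and $V(\cdot,h)=(0,\pt\varphi)$. Let
$$
Y^2:=\|V\|_2^2+\rho\|\pt\varphi\|_2^2+\tau\|\px\varphi\|_2^2\,,\qquad Y_1^2:=\|\nabla V\|_2^2+\gamma\|\px\pt\varphi\|_2^2\,.
$$
As $\varphi$ has mean value zero, $\|\varphi\|_{H^1}\le CY$ and $\|V\|_{H^1}+\|\pt\varphi\|_\infty\le CY_1$.

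\noindent{\bf Step~2: The remainders.} We have $\pt\zeta=J\pt\varphi+\pt h\,\partial_dJ\varphi$, which is bounded, and
$$
|\nabla^2\zeta|+|\nabla\pt\zeta|\le C\big(|\nabla^2J\varphi|+|\nabla J\pt\varphi|\big)+C\big(|\px^2h|+|\px\pt h|\big)|\nabla J\varphi|\,.
$$
Thus, by \eqref{J},
$$
[\nabla\zeta]_a+[\pt\zeta]_a+[d\nabla^2\zeta]_a+[d\nabla\pt\zeta]_a\le CY\,.
$$
Since $u_1^\sharp$ vanishes at $d=0$, Hardy's inequality gives $[u_1^\sharp/d]_b\le C[(\nabla u)^\sharp]_b\le Cn$. It follows that
\begin{equation}\label{rem}
\|s\|_2\le CY\,,\qquad\big\|\big(|\nabla\zeta|+|\pt\zeta|\big)(\nabla u)^\sharp\big\|_2+\|\nabla s\|_2+\|u_1^\sharp\nabla\pt\zeta\|_2\le CnY\,.
\end{equation}
With $S:=\nabla u-\pi\mathrm I$, the chain rule gives
\begin{align*}
R_1&:=(\dv S)^\sharp-\dv(S^\sharp)=-(\pz S)^\sharp\nabla\zeta\,,\\
R_2&:=(\nabla u)^\sharp-\nabla(u^\sharp+s)=-(\pz u)^\sharp\otimes\nabla\zeta-\nabla s\,,\\
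R_3&:=(\pt u)^\sharp-\pt(u^\sharp+s)=-(\pz u)^\sharp\pt\zeta-u_1^\sharp(\pz\pt\zeta,-\px\pt\zeta)-\pt(u_1^\sharp)(\pz\zeta,-\px\zeta)\,.
\end{align*}
By \eqref{rem}, $R_2$ and the first two terms of $R_3$ are bounded in $L_2$ by $CnY$. The term $R_1$ and the last term of $R_3$ are products of $\nabla\zeta$ with a function of $L_2$-norm at most $Cn$. Their scalar products with $V$ are therefore bounded by $Cn[\nabla\zeta]_a[V]_b\le CnYY_1$.

\noindent{\bf Step~3: The energy estimate.} We compose the equation for $u$ with $\Theta$ and subtract the equation for $v$ to obtain
$$
\pt V+v\cdot\nabla V-\dv\big(\nabla V+R_2-(\pi^\sharp-p)\mathrm I\big)=R_1-R_3-(\nabla u)^\sharp(V-s)-R_2v=:R\,.
$$
The matrix under the divergence equals $S^\sharp-\nabla v+p\mathrm I$ and belongs to $H^1(\Omega(h))$. We test with $V$, and we use \eqref{rel1} and \eqref{FS3} for both solutions in the boundary term. Since the normals of the two graphs differ by $(\px\varphi,0)$, this gives
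$$
\frac12\frac{\rd Y^2}{\rd t}+Y_1^2=\int_{\Omega(h)}\big(R\cdot V-R_2:\nabla V\big)\,\rd(x,z)+\int_\T\pt\varphi\,\px\varphi\,(\px u_2)(\cdot,k)\,\rd x\,.
$$
By Step~2, the embedding of $H^1$ in $L_4$, the boundedness of $\|v\|_{H^1}$, and the trace theorem, the right-hand side is at most $CnYY_1$. Hence $\rd Y^2/\rd t\le Cn^2Y^2$, and $Y(0)=0$ implies $Y\equiv0$. Thus $k=h$ and $u=v$, and then $\pi=p$ by \eqref{FS1} and \eqref{FS3}. \qed

\end{document}
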